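# A Linear Ceiling for Information Inequalities in Secret Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shannon's inequalities cannot prove a superlinear lower bound on the information ratio of secret sharing. Beimel and Orlov extended this limitation to all information inequalities in at most five variables. For a larger fixed number of variables, only the polynomial ceiling of Martín, Padró and Yang was known. We close this gap. For $n$ parties, all information inequalities and all linear rank inequalities in $r$ variables, taken together, prove no lower bound above $\binom{r}{\lfloor r/2\rfloor}n$. The best bound they give is therefore $\Theta(n)$ for every fixed $r\ge3$.

We also treat the linear programs that introduce auxiliary variables, and thereby use inequalities in arbitrarily many variables. A fixed number of applications of the copy lemma or the Ahlswede–Körner lemma proves at most $O(n)$. For fixed $d$, a program with $d$ rounds of arbitrarily many applications proves at most $O(n^{d+1})$. Any fixed number of common informations proves at most $O(n^3)$.

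## I. Introduction

A secret sharing scheme distributes a secret among $n$ parties so that prescribed coalitions recover it and all others learn nothing. Its *information ratio* compares the entropy of the largest share with that of the secret. General constructions have exponential ratio (e.g. [1]). Csirmaz [7] proved a lower bound of $\Omega(n/\log n)$ from Shannon's inequalities, and showed that these inequalities can never give more than $O(n)$. Williamson [20] has recently reached this ceiling.

There are two established ways to go beyond Shannon's inequalities. The first is to add further valid inequalities, such as that of Zhang and Yeung [21]. Infinitely many exist already in four variables [19]. Beimel and Orlov [4] showed that the linear ceiling survives all information inequalities in four or five variables, along with the larger ones known at the time. This left open whether inequalities in some fixed number $r\ge6$ of variables can prove a superlinear bound. Martín, Padró and Yang [18] obtained a polynomial ceiling whose degree grows with $r$.

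The second way is to put the auxiliary variables from which such inequalities are derived directly into the linear program. Farràs, Kaced, Martín and Padró [13] did this with common information and the Ahlswede–Körner lemma, and Gürpınar and Romashchenko [14] with the copy lemma (see also [3]). A single auxiliary variable can interact with all $n$ shares, so results about few variables do not bound these programs. The closest earlier limitation is the cubic ceiling of [18] for two common informations.

We answer the question about a fixed number of variables, and prove ceilings for all three kinds of program.

1. Inequalities in $r$ variables prove at most $\binom{r}{\lfloor r/2\rfloor}n$. Inequalities with at most $K$ negative terms, in any number of variables, prove at most $Kn$ (Section III).
2. Consider a program with $m$ single copy or Ahlswede–Körner steps and $d$ rounds of arbitrarily many such steps. Even when supplemented by all inequalities with at most $L$ negative terms, it proves at most $2^m(L+1)\sum_{j\le d+1}\binom{n-1}{j}$ (Section IV).
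3. The cubic ceiling holds for every fixed number of common informations (Section V).

Like [7], [4] and [18], we exhibit a cheap polymatroid that satisfies all the constraints in question. Two notions organize the proofs.

*a) Local linearity.* We do not need to know what the valid inequalities are. We show instead that a multiple of Csirmaz's polymatroid agrees, on any small collection of coalitions, with an actual linear scheme for a simpler access structure.

*b) Conditionally independent copies.* Copying over an unauthorized coalition produces a fresh secret, so a program may create arbitrarily many secrets. We imitate conditional independence by the predimensions and free amalgams of Hrushovski [15]. After $d$ rounds, the secret recovered by a coalition can be identified from $d$ of its members. This keeps the cost independent of the number of copies.

## II. Polymatroids and Lower Bounds

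This section fixes what it means for inequalities to prove a lower bound, and introduces the linear schemes used for comparison. All ground sets are finite. We write $[\,\cdot\,]$ for the indicator of a statement.

### A. Recap: Secret Sharing and Rank Inequalities

A *polymatroid* on $E$ is a monotone submodular function $h:2^E\to\mathbb R$ with $h(\emptyset)=0$. These axioms are Shannon's inequalities. We put $h(A\mid B)=h(A\cup B)-h(B)$.

Fix a set $P$ of $n\ge2$ parties and a further element $s$, the secret. An *access structure* $\Gamma$ is an upward closed family of nonempty subsets of $P$.

**Definition 1.** A *$\Gamma$-polymatroid* is a polymatroid on a set containing $P\cup\{s\}$ such that $h(s)=1$ and $h(s\mid A)=[A\notin\Gamma]$ for all $A\subseteq P$. Its *cost* is $\max_{i\in P}h(i)$.

The normalized entropies of a perfect scheme form a $\Gamma$-polymatroid whose cost is the information ratio. A collection of constraints *proves at most $R$* if, for every $\Gamma$, some $\Gamma$-polymatroid of cost at most $R$ satisfies all of them.

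Finite-dimensional subspaces $(W_e)_{e\in E}$ *represent* the polymatroid $T\mapsto\dim W_T$, where $W_T=\sum_{e\in T}W_e$.

**Definition 2.** A *rank inequality* is an inequality $\sum_{T\ne\emptyset}a_Th(T)\ge0$ which, for at least one field, holds for all polymatroids representable over that field. Its *negative terms* are the sets $T$ with $a_T<0$.

Every linear information inequality is a rank inequality, since polymatroids representable over $\mathbb F_2$ are entropy functions. An inequality in $r$ variables is applied by substituting subsets of the ground set for its variables. Substitution preserves validity and does not increase the number of negative terms.

We call a polymatroid *linear* if every field has a finite extension over which it is representable. By restriction of scalars, linear polymatroids satisfy every rank inequality. Sums of linear polymatroids are linear. So are their truncations $\min(k,h)$ for integers $k\ge0$, by generic projection. We write $\phi\preceq\psi$ if $\psi-\phi$ is linear. This relation is transitive and compatible with addition.

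**Example 1** (Uniform matroids). For $A\subseteq P$ and an integer $k\ge0$, the function $u_{k,A}(T)=\min(k,|T\cap A|)$ is linear. We abbreviate $o_A=u_{1,A}$.

### B. Additive Arrangements

We use a variant of the classical schemes that share the secret additively, once for each authorized set [16], [5].

A *pattern* $\alpha$ is a nonempty family of pairwise disjoint nonempty subsets of $P$, called its *cells*. A set *meets* $\alpha$ if it intersects every cell. Put
$$c_\alpha(T)=\min\Big(|\alpha|-1,\ \sum_{J\in\alpha}o_J(T)\Big).$$

**Definition 3.** Take a finite list of patterns and a sublist $\mathcal A$ of *active* ones. The *additive arrangement* $\Lambda(\mathcal A)$ is the vector space with generators $e$ and $x_{\alpha,J}$, for $\alpha$ in the list and $J\in\alpha$, and relations
$$\sum_{J\in\alpha}x_{\alpha,J}=[\alpha\in\mathcal A]\,e .$$
It carries the subspaces $W_s=\langle e\rangle$ and $W_i=\langle x_{\alpha,J}:i\in J\rangle$.

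**Lemma 1.** Over any field, for $T\subseteq P\cup\{s\}$,
$$\dim W_T=\sum_\alpha c_\alpha(T)+[\,s\in T\text{ or }T\text{ meets an active pattern}\,].$$

*Proof.* Modulo $e$, the space is a direct sum over the patterns. In the summand of $\alpha$, any $|\alpha|-1$ generators form a basis. This accounts for the first term.

If $T$ meets an active pattern, then $e\in W_T$. Otherwise choose in each active pattern a cell that $T$ misses. Send $e$ and the chosen generators to $1$, and all other generators to $0$. This functional respects the relations and vanishes on $W_{T\cap P}$, so $e\notin W_{T\cap P}$. In particular $e\neq0$. ∎

## III. Inequalities in Few Variables

We now settle the case of a fixed number of variables. For an integer $K\ge1$, define on $P\cup\{s\}$
$$g=\sum_{\{i,j\}\subseteq P}o_{\{i,j\}},\qquad f_\Gamma(T)=[\,s\in T\text{ or }T\cap P\in\Gamma\,],\qquad h_K=Kg+f_\Gamma ,$$
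where the sum runs over two-element sets. This is a version of Csirmaz's polymatroid [7], scaled as in [4]. Its cost is at most $K(n-1)+1\le Kn$.

The function $g$ describes one independent key for each pair of parties. Although only pairs occur in its definition, it has a circuit on every coalition as a summand.

**Lemma 2.** If $A\subseteq P$ and $0\le k<|A|$, then $u_{k,A}\preceq g$.

*Proof.* We have
$$\sum_{\{i,j\}\subseteq A}o_{\{i,j\}}=\sum_{k=0}^{|A|-1}u_{k,A}.$$
Indeed, both sides vanish when $T\cap A=\emptyset$, and both grow by $|A|-1-t$ when $|T\cap A|$ grows from $t$ to $t+1$. Hence $g-u_{k,A}$ is a sum of uniform matroids. ∎

**Proposition 1** (Local linearity). Given at most $K$ chains of subsets of $P\cup\{s\}$, there is a linear polymatroid $h'\le h_K$ that agrees with $h_K$ on all their members.

*Proof.* For each chain that has a member $T$ with $T\cap P\in\Gamma$, take the smallest such member and put $A_j=T\cap P$. Let $\Gamma'$ be the access structure generated by the sets $A_j$. Then $f_{\Gamma'}\le f_\Gamma$, with equality on the chains. Define
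$$h'=Kg+f_{\Gamma'}=\Big(\sum_j u_{|A_j|-1,A_j}+f_{\Gamma'}\Big)+\Big(Kg-\sum_j u_{|A_j|-1,A_j}\Big).$$
The first summand is linear by Lemma 1, applied to active patterns consisting of the singletons of each $A_j$. The second is linear by Lemma 2. ∎

**Theorem 1.** The function $h_K$ is a $\Gamma$-polymatroid of cost at most $Kn$. Moreover:

1. It satisfies every rank inequality with at most $K$ negative terms.
2. If $K\ge\binom r{\lfloor r/2\rfloor}$, then $I\mapsto h_K(\bigcup_{j\in I}T_j)$ is linear for all $T_1,\dots,T_r\subseteq P\cup\{s\}$. In particular, $h_K$ satisfies every rank inequality in $r$ variables.

*Proof.* Monotonicity and the equations of Definition 1 are immediate.

Suppose the negative terms of a rank inequality are covered by $K$ chains, and take $h'$ from Proposition 1. Then
$$\sum_Ta_Th_K(T)\ \ge\ \sum_Ta_Th'(T)\ \ge\ 0 .$$
This proves (1). It also proves submodularity, whose negative terms $A\cap B$ and $A\cup B$ form one chain.

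For (2), the subsets of $\{1,\dots,r\}$ are covered by $\binom r{\lfloor r/2\rfloor}$ chains, by the theorems of Sperner and Dilworth. Apply Proposition 1 to the corresponding chains of unions. ∎

Williamson [20] derives from Shannon's inequalities alone that, for each multiple $n\ge9$ of $3$, some access structure requires cost at least $n/6+1/2$. Shannon's inequalities have at most three variables, and other values of $n$ are handled by adding dummy parties. We obtain the exact order of growth.

**Corollary 1.** For every fixed $r\ge3$, the largest lower bound that information inequalities in $r$ variables prove for an access structure on $n$ parties is $\Theta(n)$. The same holds for rank inequalities.

## IV. Conditionally Independent Copies

We turn to linear programs with auxiliary variables. We first describe the programs and state the result. Its proof is given in Section IV-D, after we have constructed a suitable class of polymatroids and shown how to glue them.

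### A. Programs

A *step* enlarges the current ground set $E$ and imposes equations on polymatroids on the enlarged set.

**Definition 4.** There are two kinds of steps.

1. A *tree step* is given by a finite rooted tree with a label $Z_\epsilon\subseteq E$ on each edge $\epsilon$. Take a copy of $E$ for each node, the root copy being $E$ itself. Along each edge, identify the two copies of its label. On the resulting set $E'$, require that $h$ is the same on every copy of $E$ and that
$$h(E')=h(E)+\sum_\epsilon h(E\mid Z_\epsilon).\tag{1}$$
2. An *AK step* is given by a finite list of pairs $(X_j,Y_j)$ of subsets of $E$. Add elements $w_j$ and require
$$h(w_j\mid Y_j)=0,\qquad h(Y\mid w_j)=h(Y\mid X_j)\quad\text{for all }Y\subseteq Y_j.\tag{2}$$

A step is *single* if its tree has one edge or its list has one pair. A *program of type $(d,m)$* starts from $P\cup\{s\}$ and performs at most $m$ single steps and at most $d$ arbitrary steps, in any order. A *solution* is a polymatroid on the final ground set that satisfies the equations of all steps.

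For random variables, a tree step samples each child conditionally on the variables it shares with its parent. Equation (1) expresses the resulting conditional independence. One edge gives the copy lemma [21], and a star with a constant label gives a book extension [8]. Copying only some of the variables is a weaker requirement, so it is covered as well. Equations (2) come from the Ahlswede–Körner lemma [17], [9], and include those used in [13].

**Theorem 2.** For every $\Gamma$ and all integers $d,m,L\ge0$, there is a $\Gamma$-polymatroid $h$ on $P\cup\{s\}$ of cost at most
$$2^m(L+1)\sum_{j=0}^{d+1}\binom{n-1}{j}$$
with the following property. For every program of type $(d,m)$, $h$ extends to a solution that satisfies all rank inequalities with at most $L$ negative terms.

For $d=m=0$, the same $h$ has this property for any number of tree steps whose labels all contain $s$.

Since one $h$ serves all programs of a given type, the bound also applies to all their consequences taken together. The choice $L=2^r-1$ admits all rank inequalities in $r$ variables, applied to original and auxiliary variables alike.

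### B. Predimensions and Models

A *predimension* on a set $V$ of vertices is a function
$$\delta(U)=\sum_{v\in U}\omega(v)-\sum_{\emptyset\ne\tau\subseteq U}\gamma(\tau)$$
with nonnegative real weights $\omega$ and $\gamma$. Call $\phi:2^V\to\mathbb R$ *flat* if there is a predimension $\delta$ on some $V^+\supseteq V$ with
$$\phi(U)=\min_{H\subseteq V^+\setminus V}\delta(U\cup H).$$
For any set function $\phi$, put $\phi^\uparrow(T)=\min_{U\supseteq T}\phi(U)$.

**Example 2.** For $b\ge0$ and $B_1,\dots,B_t\subseteq V$, the function
$$U\mapsto\min\Big(0,\ b-\sum_i[B_i\subseteq U]\Big)$$
is flat. Add a vertex $p$ of weight $b$, and one unit of weight on $B_i\cup\{p\}$ for each $i$.

The next lemma is a form of the known relation between predimensions and gammoids [12].

**Lemma 3.** Flat functions are submodular and closed under nonnegative linear combinations. If $\phi$ is flat, then $\phi^\uparrow-\phi^\uparrow(\emptyset)$ satisfies all rank inequalities.

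*Proof.* In the appendix. ∎

We add secrets to a predimension by means of closure rules.

**Definition 5.** A *model* consists of a predimension $\delta$ on $V$, a set $\Sigma\subseteq V$ of *secrets* of weight $1$, and a set of *rules* $A\to\sigma$. Here $\sigma\in\Sigma$, and the *body* $A$ is a nonempty subset of $V\setminus\Sigma$. Put
$$\overline U=U\cup\{\sigma:\ A\to\sigma\text{ for some }A\subseteq U\},\qquad \Delta(U)=\delta(U)+|\overline U\setminus U| .$$
We require $\Delta\ge0$. The *rank function* of the model is $\rho=\Delta^\uparrow$.

Call $U$ *closed* if $U=\overline U$. Intersections of closed sets are closed. Each $\overline U$ is closed and satisfies $\delta(\overline U)\le\Delta(U)$. Hence $\Delta\ge0$ holds exactly when $\delta\ge0$ on closed sets, and
$$\rho(T)=\min\{\delta(U):U\supseteq T\text{ closed}\}.\tag{3}$$

For the rest of this section, fix integers $k\ge2$ and $\beta\ge1$.

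**Definition 6.** A model is *$(d,\kappa)$-marked* if the following hold.

- **(M1)** Every nonempty subset $\tau$ of a body with $|\tau|\le k$ has $\gamma(\tau)\ge\beta$.
- **(M2)** Each $\tau\subseteq V$ is assigned a set $\ell(\tau)$ of at most $\kappa$ secrets. Each rule $A\to\sigma$ has a *core* $R\subseteq A$ with $|R|\le d$, such that $\sigma\in\ell(\tau)$ whenever $R\subseteq\tau\subseteq A$.

Condition (M1) provides weight on small sets, and (M2) ensures that few secrets compete for it. This gives an analogue of Proposition 1.

**Proposition 2.** Let a model be $(d,\kappa)$-marked, with $d+2\le k$ and $\kappa N\le\beta$. Given $N$ chains of subsets of $V$, there is a flat $\phi\le\Delta$ that agrees with $\Delta$ on all their members.

*Proof.* Consider a secret $\sigma$ and the $j$-th chain. If some member contains the body of a rule for $\sigma$, choose such a body $A_{\sigma j}$ inside the smallest such member. Let $N_\sigma(U)$ count the indices $j$ for which $A_{\sigma j}$ is defined and contained in $U$. Put
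$$\phi(U)=\delta(U)+\sum_\sigma[\sigma\notin U]\,[N_\sigma(U)\ge1].$$
Then $\phi\le\Delta$, with equality on the chains. We can rewrite $\phi$ as
$$\phi(U)=\Big(\delta(U)+\sum_\sigma N_\sigma(U)\Big)+\sum_\sigma\min\big(0,\ 1-[\sigma\in U]-N_\sigma(U)\big).$$
The last sum is flat by Example 2, so it remains to treat $\delta+\sum_\sigma N_\sigma$.

Let $A=A_{\sigma j}$, let $R$ be the core of $A\to\sigma$, and put $D=A\setminus R$. If $|D|\le1$, let $\mathcal F_{\sigma j}=\{A\}$. Otherwise let $\mathcal F_{\sigma j}$ consist of the sets $R\cup\{u,v\}$ with $u,v\in D$ distinct. Define
$$\psi_{\sigma j}(U)=[A\subseteq U]-\sum_{\tau\in\mathcal F_{\sigma j}}[\tau\subseteq U].$$
In the first case $\psi_{\sigma j}=0$. In the second case,
$$\psi_{\sigma j}(U)=\sum_{b=1}^{|D|-2}\min\Big(0,\ b-\sum_{u\in D}[R\cup\{u\}\subseteq U]\Big).$$
Indeed, both sides vanish if $R\not\subseteq U$. Otherwise put $t=|D\cap U|$ and use $\binom t2=\sum_{b=1}^{|D|-1}\max(0,t-b)$, whose last term is $[A\subseteq U]$. Thus $\psi_{\sigma j}$ is flat in both cases.

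Finally,
$$\delta(U)+\sum_\sigma N_\sigma(U)=\Big(\delta(U)+\sum_{\sigma,j}\ \sum_{\tau\in\mathcal F_{\sigma j}}[\tau\subseteq U]\Big)+\sum_{\sigma,j}\psi_{\sigma j}(U).$$
If $\tau\in\mathcal F_{\sigma j}$, then $1\le|\tau|\le d+2$ and $\sigma\in\ell(\tau)$. So $\tau$ occurs at most $\kappa N\le\beta\le\gamma(\tau)$ times in the double sum. The expression in parentheses is therefore a predimension. ∎

To pass from $\Delta$ to $\rho$, we use Edmonds' theorem [11] in the following form. Let $F$ be submodular with $F(\emptyset)=0$. For an ordering $\theta=(v_1,v_2,\dots)$ of the ground set, define
$$x^\theta(v_i)=F(\{v_1,\dots,v_i\})-F(\{v_1,\dots,v_{i-1}\}).$$
Then $\sum_{v\in U}x^\theta(v)\le F(U)$ for all $U$. Moreover, some convex combination $x$ of the vectors $x^\theta$ satisfies $\sum_v\min(0,x(v))=\min F$.

**Proposition 3.** Let a model be $(d,\kappa)$-marked, with $d+2\le k$ and $\kappa(L+1)\le\beta$. Then $\Delta$ is submodular, and $\rho$ is a polymatroid that satisfies every rank inequality with at most $L$ negative terms.

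*Proof.* Apply Proposition 2 to the chain $A\cap B\subseteq A\cup B$. Since the resulting $\phi$ is submodular, so is $\Delta$. It follows that $\rho$ is submodular. It is also monotone, and $\rho(\emptyset)=0$.

Fix a rank inequality, and let $\mathcal N$ consist of its negative terms together with $\emptyset$. For $T\in\mathcal N$, apply Edmonds' theorem to $U\mapsto\Delta(T\cup U)-\Delta(T)$ on $V\setminus T$. We obtain a random ordering $\theta_T$ such that
$$\Delta(T)+\mathbb E\sum_{v\in U}x^{\theta_T}(v)\ \ge\ \rho(T)\qquad\text{for all }U\subseteq V\setminus T.$$

Draw these orderings independently. Each determines a maximal chain from $T$ to $V$. Let $\phi$ be given by Proposition 2 for these at most $L+1$ chains. Since $\phi$ is submodular and agrees with $\Delta$ on the chain of $T$,
$$\phi(T\cup U)\ \ge\ \Delta(T)+\sum_{v\in U}x^{\theta_T}(v).$$
The average $\bar\phi=\mathbb E\,\phi$ is flat. It satisfies $\bar\phi^\uparrow\le\rho$ everywhere, and the last two displays give equality on $\mathcal N$. In particular $\bar\phi^\uparrow(\emptyset)=0$. By Lemma 3,
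$$\sum_Ta_T\rho(T)\ \ge\ \sum_Ta_T\bar\phi^\uparrow(T)\ \ge\ 0.\qquad ∎$$

### C. Gluing Along Trees

Take a model with $\Delta$ submodular, and a finite rooted tree whose edges are labelled by closed sets $C_\epsilon$ with $\delta(C_\epsilon)=\rho(C_\epsilon)$. Glue copies $V_t$ of $V$ along these labels, as in Definition 4. Let $V'$ be the result, and let $\pi:V'\to V$ be the projection.

Vertices keep their weights. A nonempty set $\tau$ contained in some $V_t$ gets weight $\gamma(\pi\tau)$, and all other sets get weight $0$. The secrets and rules of $V'$ are the copies of those of $V$. We write $\delta'$ and $\rho'$ for the resulting functions.

We will use the following observation twice.

$(*)$ *If the body of a rule of the copy $V_u$ lies in $V_t$, then the rule is also a rule of the copy $V_t$.*

Indeed, the projected body lies in every label on the path from $u$ to $t$. The labels are closed, so they contain the projected secret as well.

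For $U\subseteq V'$, write $U_t=\pi(U\cap V_t)$. The nodes whose copies contain a given nonempty set form a subtree, if there are any. Fix any node $r$, and for $t\ne r$ let $C_t$ be the label of the first edge from $t$ towards $r$. Counting each vertex and each weighted set at the node of its subtree nearest to $r$ gives
$$\delta'(U)=\delta(U_r)+\sum_{t\ne r}b_t(U),\qquad b_t(U)=\delta(U_t)-\delta(U_t\cap C_t).\tag{4}$$
If $U$ is closed, then so are $U_t$ and $U_t\cap C_t$. Submodularity of $\Delta$ then yields
$$b_t(U)\ \ge\ \Delta(U_t\cup C_t)-\Delta(C_t)\ \ge\ \rho(U_t\cup C_t)-\rho(C_t)\ \ge\ 0.\tag{5}$$

**Proposition 4.** The glued structure is a model, and $\rho'$ agrees with $\rho$ on every copy of $V$.

*Proof.* By (4) and (5), every closed $U$ satisfies $\delta'(U)\ge\delta(U_r)\ge0$, for any node $r$. So we have a model, and $\rho'\ge\rho$ on $V_r$. Conversely, a closed subset of the copy $V_r$ is closed in $V'$ by $(*)$, and it has the same predimension there. Now apply (3). ∎

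**Proposition 5** (Marking). Suppose the original model is $(d,\kappa)$-marked. Then the glued model is

1. $(d+1,\kappa)$-marked in all cases;
2. $(d,2\kappa)$-marked if the tree has one edge;
3. $(d,\kappa)$-marked if every label contains all secrets.

*Proof.* Condition (M1) is inherited. For (2) and (3), copy the cores and put $\ell'(\tau)=\pi^{-1}(\ell(\pi\tau))$. Each secret has at most two preimages in case (2), and one in case (3).

For (1), let $\tau$ be nonempty and contained in some copy. Let $\operatorname{top}(\tau)$ be the node nearest to the root whose copy contains $\tau$. Define $\ell'(\tau)$ as the copy of $\ell(\pi\tau)$ at that node. For all other sets put $\ell'(\tau)=\emptyset$.

Consider a rule $A\to\sigma$ and let $t=\operatorname{top}(A)$. By $(*)$ it is a rule of $V_t$, where it has a core $R$. The nodes $\operatorname{top}(\{v\})$ for $v\in A$ all lie on the path from the root to $t$. The copy at the deepest of them contains all of $A$, so that node is $t$. Choose $v\in A$ with $\operatorname{top}(\{v\})=t$.

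Whenever $R\cup\{v\}\subseteq\tau\subseteq A$, we have $\operatorname{top}(\tau)=t$ and hence $\sigma\in\ell'(\tau)$. Thus $R\cup\{v\}$ is a core. ∎

### D. Verification of the Constraints

*Proof of Theorem 2.* Put $k=d+2$ and $\beta=2^m(L+1)$. As the program runs, we maintain a model and an assignment of a set $\iota(e)\subseteq V$ to each element $e$ of the current ground set. The polymatroid is $h(T)=\rho(\iota T)$, where $\iota T=\bigcup_{e\in T}\iota(e)$.

*The initial model.* Take $V=P\cup\{s\}$, $\iota(e)=\{e\}$ and $\Sigma=\{s\}$, with a rule $A\to s$ for each $A\in\Gamma$. Give weight $\beta$ to every nonempty $\tau\subseteq P$ with $|\tau|\le k$, and weight $0$ to all other sets. For $i\in P$ put $\omega(i)=\beta\sum_{j=0}^{k-1}\binom{n-1}j$. Summing over the sets $\tau$ of weight $\beta$, we have
$$\Delta=\beta\sum_\tau u_{|\tau|-1,\tau}+f_\Gamma .$$
This function is nonnegative and monotone, so $\rho=\Delta$. It satisfies the equations of Definition 1, and $\rho(i)\le\omega(i)-\beta+1\le\omega(i)$. The model is $(0,1)$-marked, with empty cores and $\ell(\tau)=\{s\}$.

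Each step below glues once and then possibly increases $\gamma$, which preserves markings. By Proposition 5, all models that arise are $(d,2^m)$-marked. Proposition 3 therefore applies throughout. It shows that $h$ is a polymatroid and satisfies the required rank inequalities. It remains to realize each step without changing the earlier values of $h$.

*Tree steps.* For each label $Z_\epsilon$, use (3) to choose a closed $C_\epsilon\supseteq\iota Z_\epsilon$ with $\delta(C_\epsilon)=h(Z_\epsilon)$. Then $\delta(C_\epsilon)=\rho(C_\epsilon)$. Glue along these sets, and define $\iota$ on each copy of $E$ by using the corresponding copy of $V$. By Proposition 4, $h$ is the old polymatroid on every copy of $E$.

If $U\supseteq\iota E'$ is closed, then (4) and (5) give
$$\delta'(U)\ \ge\ h(E)+\sum_\epsilon\big(h(E)-h(Z_\epsilon)\big).$$
This is one half of (1). The other half follows from submodularity, by adding the copies one at a time, parents first.

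*AK steps.* Choose closed sets $C_j\supseteq\iota Y_j$ with $\delta(C_j)=h(Y_j)$. Glue along a star with centre $0$ and one leaf $j$ for each pair, with label $C_j$. Keep the old elements at the centre, and let $\iota(w_j)$ be the copy of $\iota X_j$ at leaf $j$. Increase the weight $\gamma(\iota(w_j))$ by $\lambda_j=h(X_j\mid Y_j)$. If $\iota(w_j)$ is empty, then $\lambda_j=0$ and nothing is changed. Call the new predimension $\delta''$.

Let $U$ be closed. By (4),
$$\delta''(U)=\delta(U_0)+\sum_j\big(b_j(U)-\lambda_j[\iota(w_j)\subseteq U]\big).\tag{6}$$
Every summand is nonnegative. Indeed, if $\iota(w_j)\subseteq U$, then (5) gives $b_j(U)\ge h(X_j\cup Y_j)-h(Y_j)=\lambda_j$. Hence $\delta(U_0)\le\delta''(U)\le\delta'(U)$. So we again have a model, and the ranks at the centre are unchanged.

We claim that
$$h(Y\cup\{w_j\})=h(Y\cup X_j)-\lambda_j\qquad\text{for all }Y\subseteq Y_j.\tag{7}$$
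For the upper bound, take a closed minimizer for $\iota(Y\cup X_j)$ and place it at leaf $j$. For the lower bound, let $U\supseteq\iota(Y\cup\{w_j\})$ be closed. Drop all summands of (6) except the $j$-th, and use $U_j\cap C_j=U_0\cap C_j$. This gives
$$\delta''(U)\ \ge\ \big(\delta(U_j)-\lambda_j\big)+\big(\delta(U_0)-\delta(U_0\cap C_j)\big).$$
The second difference is nonnegative by (5) with $r=j$, and $\delta(U_j)\ge h(Y\cup X_j)$. This proves (7).

Taking $Y=Y_j$ in (7) gives the first equation of (2). Subtracting the case $Y=\emptyset$ gives the second.

*Labels containing the secret.* If all steps are tree steps whose labels contain $s$, the model keeps a single secret. By Proposition 5(3), it stays $(0,1)$-marked after any number of steps. This proves the last assertion. ∎

**Corollary 2.** If programs of type $(d,m)$, together with rank inequalities having at most $L$ negative terms, prove a lower bound $2^{\Omega(n)}$, then $d+m+\log(L+1)=\Omega(n)$.

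## V. Common Information

For linear schemes, one may also introduce the intersection of two subspaces as an auxiliary variable [10], [13]. We show that the polymatroids $h_K$ of Section III admit any fixed number of these extensions.

**Definition 7.** A *common information program of length $m$* adds elements $w_1,\dots,w_m$. For each $j$ it specifies sets $A_j,B_j\subseteq P\cup\{s,w_1,\dots,w_{j-1}\}$ and requires
$$h(w_j\mid A_j)=h(w_j\mid B_j)=0,\qquad h(w_j)=h(A_j)+h(B_j)-h(A_j\cup B_j).\tag{8}$$

Every subspace arrangement extends to a solution by putting $W_{w_j}=W_{A_j}\cap W_{B_j}$. Sums of solutions are solutions.

**Theorem 3.** Let $q=4^m$ and $K=2^{3q+2}n^2$. Then $h_K$ extends to a polymatroid solving any given common information program of length $m$. Hence all these programs together prove at most $2^{3q+2}n^3$.

Fix a program. The $2m$ sets $A_j\cap P$ and $B_j\cap P$ partition $P$ into at most $q$ nonempty *blocks*. We use the list of all patterns obtained as follows. Choose $D\subseteq P$ with $|D|\le2$. In each block $Q$, take as cells one of the following:

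- nothing;
- the single cell $Q$;
- all singletons of $Q$;
- the singletons of $D\cap Q$.

There are at most $4^qn^2$ such patterns. We first bound their cost.

**Lemma 4.** Every pattern $\alpha$ in the list satisfies $c_\alpha\preceq2^{q+2}g$.

*Proof.* For disjoint $A,B\subseteq P$ with $|B|\ge2$, put $a=|A|$ and
$$\mu_{A,B}(T)=\min\big(a,\ |T\cap A|+o_B(T)\big).$$
This function is linear, and it is zero if $a=0$. For $a\ge1$ we have
$$\mu_{A,B}(T)+\min\big(a,\ u_{a-1,A}(T)+|T\cap B|\big)=u_{a,A\cup B}(T)+u_{a-1,A}(T)+o_B(T).$$
This instance of the valuation property of matroid rank [2] is checked by distinguishing whether $A\subseteq T$. The second function on the left is linear, so Lemma 2 gives $\mu_{A,B}\preceq3g$.

Now let $A$ be the union of the singleton cells of $\alpha$, and let $J_1,\dots,J_b$ be its other cells, so that $b\le q$. Write $J_I=\bigcup_{l\in I}J_l$. We have
$$\mu_{A,B}(T)-o_B(T)=|T\cap A|-[A\subseteq T]\,o_B(T).$$
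Inclusion–exclusion therefore gives
$$c_\alpha=\sum_lo_{J_l}+\sum_{\emptyset\ne I\subseteq\{1,\dots,b\}}(-1)^{|I|+1}\big(\mu_{A,J_I}-o_{J_I}\big).$$
Each term of the first sum is $\preceq g$, and each term of the second is $\preceq3g$. Finally, $b+3(2^b-1)\le2^{q+2}$. ∎

For $X\subseteq P$, let $\mathcal L(X)$ consist of the sets $U\subseteq P$ with $U\cap Q\in\{\emptyset,X\cap Q,Q\}$ for every block $Q$. A choice $\mathcal A$ of active patterns is *correct at $X$* if, for all $U\in\mathcal L(X)$,
$$U\in\Gamma\iff U\text{ meets a pattern in }\mathcal A .$$
The next two lemmas show that correct choices exist, and that they all give the same ranks.

**Lemma 5.** Let $X,D_0\subseteq P$ with $|D_0|\le2$. Some $\mathcal A$ is correct at $X\cup D$ for every $D\subseteq D_0$.

*Proof.* For each $D\subseteq D_0$ and each $U\in\mathcal L(X\cup D)\cap\Gamma$, activate one pattern. Its cells in a block $Q$ are chosen by the first applicable rule:

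1. If $U\cap Q=\emptyset$, take nothing.
2. If $U\cap Q=Q$, take all singletons of $Q$.
3. If $D\cap Q\ne\emptyset$, take the singletons of $D\cap Q$.
4. Otherwise take the cell $Q$.

The set $U$ meets this pattern. Conversely, suppose that $U'\in\mathcal L(X\cup D')$ meets it, where $D'\subseteq D_0$. In cases 3 and 4, $U'\cap Q$ is nonempty and hence contains $X\cap Q$. It also contains $D\cap Q$. Thus $U'\cap Q\supseteq U\cap Q$ in all four cases, and so $U'\in\Gamma$. ∎

**Lemma 6.** If $\mathcal A$ and $\mathcal A'$ are correct at $X$, there is an isomorphism $\Lambda(\mathcal A')\to\Lambda(\mathcal A)$ that preserves $W_s$, and preserves $W_Q$ and $W_{X\cap Q}$ for every block $Q$.

*Proof.* Every choice between $\mathcal A$ and $\mathcal A\cup\mathcal A'$ is correct at $X$, and likewise for $\mathcal A'$. We may therefore assume that $\mathcal A'$ arises from $\mathcal A$ by activating one more pattern $\alpha$.

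Let $U$ be the smallest member of $\mathcal L(X)$ that meets $\alpha$. It exists because the choice can be made block by block. Then $U\in\Gamma$, so $U$ meets some $\alpha_0\in\mathcal A$. Put
$$y_Q=\sum_{J\in\alpha_0,\ J\subseteq Q}x_{\alpha_0,J}\ \in\ W_{U\cap Q},$$
so that $\sum_Qy_Q=e$. If $Q$ contains no cell of $\alpha$, then $U\cap Q=\emptyset$ and $y_Q=0$. In every other block choose a cell $J_Q\in\alpha$, disjoint from $X$ if possible.

Map $x_{\alpha,J_Q}$ to $x_{\alpha,J_Q}+y_Q$, and fix all other generators. This respects the relations, and subtracting the vectors $y_Q$ gives the inverse. Both maps preserve $W_s$ and each $W_Q$. If $J_Q$ intersects $X$, then so does every cell of $\alpha$ in $Q$. In that case $U\cap Q=X\cap Q$, and hence $y_Q\in W_{X\cap Q}$. So both maps preserve $W_{X\cap Q}$ as well. ∎

*Proof of Theorem 3.* Work over any fixed field, and extend each $\Lambda(\mathcal A)$ by the intersections $W_{w_j}$. For a subset $T$ of the final ground set, define $h'(T)=\dim W_T$, computed in any $\Lambda(\mathcal A)$ with $\mathcal A$ correct at $T\cap P$.

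Such a choice exists by Lemma 5. The subspaces $W_{w_j}$ are built from $W_s$ and the $W_Q$ by sums and intersections. By Lemma 6, the value $h'(T)$ therefore does not depend on the choice.

Given $T$ and elements $u,v$, Lemma 5 provides one arrangement that computes $h'$ on $T$, $T\cup\{u\}$, $T\cup\{v\}$ and $T\cup\{u,v\}$. Monotonicity and submodularity can be checked on such quadruples, so $h'$ is a polymatroid.

Every set occurring in (8) intersects $P$ in a union $X$ of blocks, and for such $X$ we have $\mathcal L(X)=\mathcal L(\emptyset)$. One arrangement therefore computes all terms of (8), so $h'$ is a solution.

By Lemma 1, the restriction of $h'$ to $P\cup\{s\}$ is $\sum_\alpha c_\alpha+f_\Gamma$. By Lemma 4, the function $Kg-\sum_\alpha c_\alpha$ is linear, so it also extends to a solution. The sum of the two solutions extends $h_K$. ∎

## VI. Conclusion and Future Work

For every fixed $r\ge3$, information inequalities in $r$ variables give worst-case lower bounds of exactly the same order as Shannon's inequalities. The same holds for any fixed number of copy and Ahlswede–Körner steps. These results concern methods of proof, and do not provide efficient schemes.

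Several questions remain. We have not shown that the exponent $d+1$ in Theorem 2 or the exponent $3$ in Theorem 3 is optimal. Theorem 2 also leaves room for superpolynomial bounds from programs whose depth grows with $n$. A program of tree steps that achieves even a superlinear bound from Shannon's inequalities must duplicate the secret. It would be interesting to find a comparable measure of depth for the maximum entropy method [9], which imposes many conditional independences at once, and for the self-adhesion of conditional independence models [6].

## VII. Appendix: Proofs

*Proof of Lemma 3.* Each function $U\mapsto-[\tau\subseteq U]$ is submodular, and minimizing over additional vertices preserves submodularity. Nonnegative combinations of flat functions are flat, because their sets of additional vertices can be taken disjoint.

For the last claim, we may replace $V$ by $V^+$ and assume that $\phi=\delta$ is a predimension. By continuity and scaling, we may also assume that its weights are integers. Write $\omega(T)=\sum_{v\in T}\omega(v)$.

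Form a matrix with $\omega(v)$ columns for each vertex $v$ and $\gamma(\tau)$ rows for each set $\tau$. An entry is an independent indeterminate if $v\in\tau$, and zero otherwise. Given a field, specialize the indeterminates in a finite extension so that all nonzero minors stay nonzero.

Take the quotient of the coordinate space by the row space, and let $W_v$ be the image of the coordinates of $v$. If $\nu(T)$ denotes the rank of the matrix after deleting the columns of $T$, then
$$\dim W_T=\omega(T)+\nu(T)-\nu(\emptyset).$$

The rank $\nu(T)$ is the size of a largest matching of nonzero entries. By König's theorem, it is the least number of rows and columns that cover those entries. Hence
$$\nu(T)=\min_{U\supseteq T}\Big(\omega(U\setminus T)+\sum_{\tau\not\subseteq U}\gamma(\tau)\Big).$$
Indeed, each $U$ gives a cover of this size. Conversely, given a cover, let $U$ consist of $T$ and the vertices all of whose columns belong to the cover. The cover must then contain every row of every $\tau\not\subseteq U$.

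It follows that $\omega(T)+\nu(T)=\delta^\uparrow(T)+\sum_\tau\gamma(\tau)$. Therefore $\dim W_T=\delta^\uparrow(T)-\delta^\uparrow(\emptyset)$, and this function is linear. ∎
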